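\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{con}{Conjecture}
\theoremstyle{remark}
\newtheorem{case}{Case}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand*{\prob}[1]{\mathbb{P}(#1)}
\newcommand*{\abs}[1]{\lvert#1\rvert}

\title{Local antimagic labellings from arbitrary lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textit{local antimagic labelling} of a graph with $m$ edges assigns $1,\ldots,m$ bijectively to the edges so that adjacent vertices have different sums of incident labels. Haslegrave (2018) proved that every graph without isolated edges has one, and that a random labelling succeeds with probability $\Omega(1/m)$. We obtain best possible forms of both statements. First, if every edge has its own list of $m$ positive numbers, then distinct labels can be chosen from the lists so that adjacent vertices have different sums. This answers a question of Haslegrave. Arbitrary real lists and arbitrary vertex weights can be allowed precisely when the graph is neither a star nor a disjoint union of two-edge paths; this extends a theorem of Lyngsie and Zhong (2018). The proof combines the Combinatorial Nullstellensatz with the hard Lefschetz theorem. Secondly, the smallest success probability of a random labelling, over all graphs with $m$ edges and no isolated edge, tends to $e^{-2/3}$. Hence a local antimagic labelling can be found in linear expected time.
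\end{abstract}

\section{Introduction}
Let $G$ be a finite simple graph with $m$ edges, and write $[m]=\{1,\ldots,m\}$. When the edges carry numerical labels, $S_v$ denotes the total of the labels at the vertex $v$. A bijection from $E(G)$ to $[m]$ is \textit{antimagic} if no two vertices have the same total, and \textit{local antimagic} if no two adjacent vertices do. The conjecture of Hartsfield and Ringel \cite{HR}, that $K_2$ is the only connected graph with no antimagic labelling, remains open. It is known for graphs of large minimum or average degree, by work of Alon, Kaplan, Lev, Roditty and Yuster \cite{AKLRY} and of Eccles \cite{Ecc}. Very recently Deng and Yu \cite{DY} showed that minimum degree $7$ suffices, even when a prescribed weight is added to each vertex sum.

Local antimagic labellings were introduced by Arumugam, Premalatha, Ba\v ca and Semani\v cov\'a-Fe\v nov\v c\'ikov\'a \cite{APBS} and by Bensmail, Senhaji and Szabo Lyngsie \cite{BSSL}. Haslegrave \cite{Has} settled the conjectures of both groups by showing that, if $G$ has no isolated edge, a uniformly random bijection is local antimagic with positive probability. He bounded this probability below by $\Omega(1/m)$, and showed that any $m$ consecutive positive integers may replace $[m]$. Lyngsie and Zhong \cite{LZ} then proved that for a connected graph other than a star any set of $m$ distinct real numbers may be used. Dhananjaya and Li \cite{DL} proved an analogue for orientations.

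In each of these results all edges draw on one common set of labels. Suppose instead that each edge has its own list, and call a labelling \textit{feasible} if it gives the edges distinct labels from their own lists. Haslegrave \cite[Section 5.1]{Has}, following a suggestion of his referee, asked whether lists of $m$ positive integers always admit a feasible labelling which distinguishes neighbours. No smaller size could work, since the lists may coincide. The closest result we know is that of Berikkyzy, Brandt, Jahanbekam, Larsen and Rorabaugh \cite{BBJLR}, who built on work of Hefetz \cite{Hef} and of Wong and Zhu \cite{WZ}. For an $n$-vertex graph with no $K_1$ or $K_2$ component they distinguish all vertices, in the presence of vertex weights, but they need lists of size $m+\lfloor 4n/3\rfloor$.

We answer Haslegrave's question affirmatively for every graph without isolated edges (Corollary~\ref{positive}). In fact the lists may consist of any $m$ real numbers, and each edge $uv$ may forbid any one value of $S_u-S_v$, unless $G$ is a star or a disjoint union of two-edge paths; for those graphs this stronger statement is false (Theorem~\ref{main}). We also show that a random bijection to $[m]$ is local antimagic with probability at least $e^{-2/3}-o(1)$, and that the constant is sharp (Theorem~\ref{probability}).

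A union bound over a uniformly random feasible labelling cannot give the list result: in Section~\ref{sec:counter} we disprove the estimate conjectured in \cite{Has} for that purpose. Our approach is to show that the product of the $m$ linear forms $S_u-S_v$ is non-zero modulo the symmetric polynomials, which is enough to apply the Combinatorial Nullstellensatz. We build this product one factor at a time, using the hard Lefschetz theorem to see that each multiplication is injective. For a few families of graphs this narrowly fails, and there we evaluate the product at roots of unity.

These tools have a history in related problems. The Nullstellensatz was applied to antimagic labellings in \cite{Hef,WZ,BBJLR}. Stanley \cite{Sta} used the hard Lefschetz theorem for flag varieties to prove Sperner properties, from which Pawlowski \cite{Paw} bounded the number of permutations of a vector lying on a hyperplane. Covers of all the permutations by hyperplanes are treated algebraically in \cite{HK,KZ}. Products of the special forms $x_i$ and $x_i-x_j$ modulo symmetric polynomials are studied in \cite{ACKMR}.

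\section{Products of linear forms}\label{sec:algebra}
Let $E$ be an ordered set of size $m$, with a variable $x_e$ for each $e\in E$. The \textit{coinvariant algebra} $R_E$ is the graded quotient of $\RR[x_e:e\in E]$ by the ideal $I_E$ generated by the elementary symmetric polynomials of degrees $1,\ldots,m$. Write $V=\prod_{e<e'}(x_e-x_{e'})$.

We need three classical facts, due to Borel \cite{Bor} and Chevalley \cite{Che} together with the hard Lefschetz theorem; see \cite{Sta,MNW} for accounts. In (B) and (C), $E_1,\ldots,E_r$ is a partition of $E$, and $R_E^W$ is the subalgebra fixed by the group $W$ of permutations preserving each part.
\begin{enumerate}
\item[(A)] $V$ is non-zero in $R_E$. If $F$ is homogeneous and non-zero in $R_E$, then $FH=V$ in $R_E$ for some homogeneous $H$.
\item[(B)] For each $i$, choose homogeneous polynomials representing a basis of $R_{E_i}$. The products formed by taking one of these for each $i$ are a basis of $R_E$ as a free module over $R_E^W$.
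\item[(C)] With degrees doubled, $R_E^W$ is the real cohomology ring of the variety of partial flags in $\mathbb C^m$ with steps $\abs{E_1},\ldots,\abs{E_r}$. This variety has dimension $D=\sum_{i<j}\abs{E_i}\abs{E_j}$. Let $\ell$ be a linear form whose coefficients are constant on each part and differ between parts. For a suitable order of the parts $\ell$ is a K\"ahler class, and so for $2k\leq D$ multiplication by $\ell^{D-2k}$ is a bijection from degree $k$ to degree $D-k$ in $R_E^W$.
\end{enumerate}

The connection with lists comes from Alon's Combinatorial Nullstellensatz \cite{Alo}. This states that if a polynomial of degree $\sum k_e$ has a non-zero coefficient at $\prod x_e^{k_e}$, and $\abs{L_e}>k_e$ for all $e$, then the polynomial is non-zero at some point of $\prod L_e$.

\begin{lem}\label{lists}
Let $\ell_1,\ldots,\ell_N$ be linear forms whose product is non-zero in $R_E$. Given sets $L_e$ of $m$ real numbers and real numbers $t_1,\ldots,t_N$, there are distinct values $x_e\in L_e$ at which $\ell_i\neq t_i$ for every $i$.
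\end{lem}
\begin{proof}
For a polynomial $F$, let $\phi(F)$ be the coefficient of $\prod x_e^{m-1}$ in $VF$. If $s$ is symmetric and homogeneous of positive degree, then $Vs$ is alternating of degree greater than $\binom m2$. Each of its monomials therefore has distinct exponents, one of which is at least $m$. Thus $\phi$ vanishes on $I_E$. Expanding $V$ as a determinant gives $\phi(V)=\pm m!$.

By (A), choose a homogeneous $H$ with $H\ell_1\cdots\ell_N=V$ in $R_E$. The polynomial $VH\prod_i(\ell_i-t_i)$ has degree $m(m-1)$, and its coefficient at $\prod x_e^{m-1}$ is $\phi(H\ell_1\cdots\ell_N)=\phi(V)\neq0$. So it is non-zero at some point of $\prod L_e$, and this point is as required.
\end{proof}

For a linear form $\ell$, let $D(\ell)$ be the number of unordered pairs of variables whose coefficients in $\ell$ differ. Let $h(\ell)$ be the least degree of a non-zero homogeneous $F\in R_E$ with $\ell F=0$. By induction on $N$,
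\begin{equation}\label{order}
\ell_1\cdots\ell_N\neq0\text{ in }R_E\quad\text{whenever }h(\ell_j)\geq j\text{ for every }j\,.
\end{equation}

\begin{lem}\label{lefschetz}
We have $h(\ell)\geq\lceil D(\ell)/2\rceil$. If $m\geq2$ and the coefficients of $\ell$ take two values, one of which occurs only once, then $h(\ell)\geq m-1$.
\end{lem}
\begin{proof}
Partition $E$ according to the coefficients of $\ell$, so that $\ell\in R_E^W$. Suppose $F$ is homogeneous of degree $k$ and $\ell F=0$. Expand $F$ in a basis given by (B). Its coordinates are homogeneous elements of $R_E^W$ of degree at most $k$, and each is annihilated by $\ell$. If $2k<D(\ell)$, they all vanish by (C), which proves the first statement.

In the second situation the flag variety is a projective space, and $R_E^W=\RR[\ell]/(\ell^m)$. So the coordinates all vanish whenever $k\leq m-2$.
\end{proof}

Our second test is evaluation at the eigenvectors of $m$-cycles, a standard device in invariant theory (see \cite{Spr}). Put $\zeta=\exp(2\pi\mathrm i/m)$, and let $\Omega$ be the set of points obtained by assigning the $m$th roots of unity bijectively to the variables.

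\begin{lem}\label{roots}
A homogeneous polynomial of degree $m$ which is not constant on $\Omega$ is non-zero in $R_E$.
\end{lem}
\begin{proof}
On $\Omega$ the elementary symmetric polynomials of degrees $1,\ldots,m-1$ vanish, and that of degree $m$ is constant. Hence every homogeneous element of $I_E$ of degree $m$ is constant on $\Omega$.
\end{proof}
For a polynomial with integer coefficients, it is enough to find two values which remain different after applying a ring homomorphism from $\ZZ[\zeta]$ to a finite field.

The last lemma of this section will let us add components to a graph.

\begin{lem}\label{block}
Let $B\subseteq E$. Suppose $F$ is a homogeneous polynomial in the variables of $B$ which is non-zero in $R_B$, and $H$ is a polynomial in the other variables which is non-zero in $R_E$. Then $FH\neq0$ in $R_E$.
\end{lem}
\begin{proof}
Apply (B) to the partition into $B$ and singletons, using a basis of $R_B$ which contains $F$. Then $F$ belongs to a basis of $R_E$ over $R_E^W$, and $H$ is a non-zero element of $R_E^W$.
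\end{proof}

\section{The product for a graph}
From now on $G$ has $m\geq2$ edges, none of them isolated, and we disregard isolated vertices. Take $E=E(G)$, and regard $S_v=\sum_{e\ni v}x_e$ as a linear form. Write each edge as $uv$ with $d(u)\geq d(v)$, breaking ties arbitrarily, and put
\[\ell_{uv}=S_u-S_v\,,\qquad P_G=\prod_{uv\in E}\ell_{uv}\,.\]
We say that $uv$ has \textit{type} $(a,b)$, where $a=d(u)-1$ and $b=d(v)-1$, and we put $c=m-a-b$. The form $\ell_{uv}$ has $a\geq1$ coefficients equal to $1$, $b$ equal to $-1$, and $c\geq1$ equal to $0$. Thus $D(\ell_{uv})=ab+bc+ca$.

In this section we show that $P_G\neq0$ in $R_E$ for connected graphs other than stars, and for most unions of two stars.

\subsection{Bounds for individual edges}
\begin{lem}\label{edges}
Let $e$ be an edge of type $(a,b)$. Then
\begin{enumerate}
\item[(i)] $h(\ell_e)\geq m-2$;
\item[(ii)] $h(\ell_e)\geq m-1$, unless $b=0$ and $a\in\{2,m-2\}$;
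\item[(iii)] $h(\ell_e)\geq m$ if $m\geq6$, $b\geq1$ and at most one of $a,b,c$ equals $1$;
\item[(iv)] $h(\ell_e)\geq m$ if $m\geq8$, $b=0$ and $3\leq a\leq m-3$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $D=D(\ell_e)$. We use Lemma~\ref{lefschetz} throughout.

Suppose first that $b=0$, so that $D=a(m-a)$. If $a\in\{1,m-1\}$, then $h(\ell_e)\geq m-1$ by the second part of that lemma. If $a\in\{2,m-2\}$, then $D=2m-4$. Otherwise $3\leq a\leq m-3$, so $m\geq6$ and $D\geq3m-9\geq2m-3$. When $m\geq8$ this improves to $D\geq2m-1$.

Now suppose that $b\geq1$. We have $2D=m^2-a^2-b^2-c^2$. By convexity $D$ is least when $a,b,c$ are $m-2,1,1$ in some order, so $D\geq2m-3$. If at most one of them equals $1$, the extreme case is $m-3,2,1$. This gives $D\geq3m-7$, which is at least $2m-1$ when $m\geq6$.
\end{proof}

Combining \eqref{order} with part (i) gives the following criterion.
\begin{cor}\label{twoedges}
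If there are distinct edges $e,e'$ with $h(\ell_e)\geq m$ and $h(\ell_{e'})\geq m-1$, then $P_G\neq0$ in $R_E$.
\end{cor}

\subsection{Connected graphs}
\begin{thm}\label{connected}
If $G$ is connected and is not a star, then $P_G\neq0$ in $R_E$.
\end{thm}
\begin{proof}
We have $m\geq3$, and the maximum degree $\Delta$ is at most $m-1$. There are four cases, of which the first is the typical one.

\begin{case}$3\leq\Delta\leq m-2$ and $m\geq6$.\end{case}
Let $u$ have degree $\Delta$. As $G$ is not a star, $u$ has a neighbour $v$ which is not a leaf. The edge $uv$ has $a\geq2$ and $b\geq1$. We cannot have $b=c=1$, since then $d(u)=m-1$. So $h(\ell_{uv})\geq m$ by Lemma~\ref{edges}(iii).

If no other edge $e'$ had $h(\ell_{e'})\geq m-1$, then by Lemma~\ref{edges}(ii) and the bound on $\Delta$ all other edges would have type $(2,0)$. Each of $u$ and $v$ would then have degree $3$ and be adjacent to two leaves, forcing $m=5$. Hence Corollary~\ref{twoedges} applies.

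\begin{case}$\Delta=2$.\end{case}
Call the variables $x_1,\ldots,x_m$ in order along the cycle or path. For a cycle, $P_G=\pm\prod_{i=1}^m(x_i-x_{i+2})$, with indices modulo $m$. If $m\neq4$, this divides $V$ and so is non-zero in $R_E$ by (A). If $m=4$, then $\abs{P_G}=\abs{x_1-x_3}^2\abs{x_2-x_4}^2$ takes both values $4$ and $16$ on $\Omega$, and Lemma~\ref{roots} applies.

For a path, $P_G=\pm x_2x_{m-1}\prod_{i=1}^{m-2}(x_i-x_{i+2})$, which has no zero on $\Omega$. If $m=3$, exchanging $x_1$ and $x_3$ changes its sign. If $m\geq4$, then $\abs{P_G}\geq\abs{1-\zeta}^{m-2}$ on $\Omega$. Equality holds when $x_1,x_3,\ldots,x_2,x_4,\ldots$ are consecutive around the circle, and fails when $x_1=1$ and $x_3=\zeta^2$. In either case Lemma~\ref{roots} applies.

\begin{case}$\Delta=m-1\geq3$.\end{case}
Let $u$ have degree $m-1$, and let $z$ be the variable of the one edge missing $u$. On $\Omega$ we have $S_u=-z$. So an edge from $u$ to a leaf, with variable $x$, contributes the factor $\pm(x+z)$. Let $\Pi$ be the product of $x+z$ over all such edges.

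If the edge missing $u$ joins two neighbours of $u$, let $y,y'$ be the variables of their edges to $u$. Then on $\Omega$
\[P_G=\pm(y-y')(y+2z)(y'+2z)\,\Pi\,.\]
This is non-zero when $z=1$ and $y=\zeta^{\lfloor m/2\rfloor}$, since no factor of $\Pi$ can then vanish. Exchanging $y$ and $y'$ changes its sign.

Otherwise that edge joins a neighbour of $u$ to a leaf. If $y$ is the variable of the edge from $u$ to this neighbour, then $P_G=\pm y(y+2z)\Pi$ on $\Omega$. Set $z=1$. For even $m$, the value is non-zero if $y=-1$ and zero otherwise. For odd $m$ we have $m\geq5$, and $\prod_{j=0}^{m-1}(1+\zeta^j)=2$ gives $\Pi=1/(1+y)$. Hence
\[\abs{P_G}^2=\frac{\abs{y+2}^2}{\abs{y+1}^2}=2+\frac1{2+2\operatorname{Re}y}\,,\]
which differs for $y=\zeta$ and $y=\zeta^2$. Thus Lemma~\ref{roots} always applies.

\begin{case}$\Delta=3$ and $m=5$.\end{case}
Map $\ZZ[\zeta]$ to $\FF_{11}$ by $\zeta\mapsto3$. The fifth roots of unity become $1,3,4,5,9$, and the ten sums of two distinct roots are the ten non-zero residues, each occurring once. Up to sign, every factor of $P_G$ has one of the shapes
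\[x\,,\qquad x+y\,,\qquad x-y\,,\qquad x+y-z\,,\qquad x+y-z-w\,,\]
in distinct variables. So only the fourth shape, which comes from edges of type $(2,1)$, can vanish modulo $11$. It does so for $5$ of the $30$ choices of $(\{x,y\},z)$. If $G$ has an edge of type $(2,1)$, then the proportion of $\Omega$ on which $P_G$ vanishes modulo $11$ is therefore between $1/6$ and $5/6$, and Lemma~\ref{roots} applies.

If there is no such edge, then by connectedness every degree is $1$ or $3$. There are at most six vertices and the degrees sum to $10$. The sequence $3,3,3,1$ is not graphic, so $G$ consists of two adjacent vertices, each with two leaves. In this case
\[P_G=\pm(z+x)(z+x')(z+y)(z+y')(x+x'-y-y')\,.\]
This never vanishes modulo $11$, and it changes sign when $(x,x')$ is exchanged with $(y,y')$. Again Lemma~\ref{roots} applies.
\end{proof}

\subsection{Pairs of stars}
\begin{lem}\label{stars}
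If $G$ is the disjoint union of $K_{1,p}$ and $K_{1,q}$, where $p\geq q\geq2$ and $p\geq3$, then $P_G\neq0$ in $R_E$.
\end{lem}
\begin{proof}
If $q\geq3$ and $m\geq8$, then every edge of $K_{1,p}$ satisfies Lemma~\ref{edges}(iv), and Corollary~\ref{twoedges} applies. In the remaining cases we use Lemma~\ref{roots}.

If $p=q=3$, the factors are the sums of two variables from the same star. Their product vanishes when one star receives both $1$ and $-1$. It does not vanish when one star receives the three cube roots of unity.

If $p=4$ and $q=3$, map the seventh roots of unity to the non-zero elements of $\FF_8$. The factors from $K_{1,3}$ are sums of two distinct elements, so are non-zero. Those from $K_{1,4}$ are sums of three. Fix an additive subgroup of order $4$. If $K_{1,4}$ receives the four elements outside it, no factor vanishes. If $K_{1,4}$ receives its three non-zero elements, some factor does.

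Finally let $q=2$, so that $m\geq5$. Let $y,z$ be the variables of $K_{1,2}$, and put $t=y+z$. On $\Omega$ we have $P_G=\pm yz\prod(t+x)$, where $x$ runs over the other variables and the sign is fixed. Since $\prod_{j=0}^{m-1}(t+\zeta^j)=t^m-(-1)^m$, taking $z=1$ and $y=\zeta^k$ gives
\[\pm P_G=\frac{yz\bigl(t^m-(-1)^m\bigr)}{(2y+z)(y+2z)}=\frac{(-1)^k\bigl(2\cos(\pi k/m)\bigr)^m-(-1)^m}{5+4\cos(2\pi k/m)}\,.\]
For $k=1$ this is negative, as $2\cos(\pi/m)>1$. For $k=2$ it is non-negative, as $2\cos(2\pi/m)$ is positive for $m\geq5$ and at least $1$ for $m\geq6$.
\end{proof}

\section{Random labellings}
In this section the edges are labelled by a uniformly random bijection to $[m]$. We say that $uv$ \textit{clashes} if $S_u=S_v$. Edges with $b=0$ or $a=b=1$ never clash. Fix an integer $K\geq2$, and call any other edge \textit{light} if $a\leq K$ and \textit{heavy} if $a>K$.

\subsection{Heavy edges}
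We use Erd\H os's solution of the Littlewood--Offord problem \cite{Erd}: if $\delta_1,\ldots,\delta_j\geq\delta>0$ and signs are chosen independently and uniformly, then $\frac12\sum\pm\delta_i$ lies in a given half-open interval of length $\delta$ with probability at most $\binom j{\lfloor j/2\rfloor}2^{-j}\leq j^{-1/2}$. The device of leaving one label free until last is taken from \cite{Has}.

\begin{lem}\label{heavy}
The expected number of heavy edges which clash is at most $12K^{-1/4}+O(1/m)$, where the implied constant is absolute.
\end{lem}
\begin{proof}
Let $uv$ be heavy. Let $A$ and $B$ be the sets of other edges at $u$ and at $v$ respectively.

Suppose first that $a>m/8$. The labels on $A$ sum to more than $m^2/128$, so a clash requires $b>m/128$. Fewer than $256$ vertices have degree above $m/128$, so only $O(1)$ edges of this kind can clash. Given the labels on $B$ and the set of labels at $u$, at most one of the $a+1$ equally likely labels for $uv$ causes a clash. These edges therefore contribute $O(1/m)$ in total.

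Now suppose that $K<a\leq m/8$, so that $c\geq3m/4$. Choose distinct edges $e_0,\ldots,e_K\in A$ and $e'_1,\ldots,e'_K\notin A\cup B$, and let $Y=\ell_{uv}-x_{e_0}$. Given the labels on $(A\cup B)\setminus\{e_0\}$, the label of $e_0$ is uniform on at least $3m/4$ values. Hence
\begin{equation}\label{lastlabel}
\prob{uv\text{ clashes}}\leq\frac4{3m}\,\prob{-m\leq Y<0}\,.
\end{equation}
Put $\varepsilon=K^{-1/4}$, and let $\delta_i=\abs{x_{e_i}-x_{e_i'}}$ for $i\in[K]$. We have $\prob{\delta_i<\varepsilon m}\leq2\varepsilon m/(m-1)\leq3\varepsilon$. By Markov's inequality, with probability at least $1-6\varepsilon$ at least $K/2$ of the $\delta_i$ are at least $\varepsilon m$.

Condition on the unordered pair of labels on $\{e_i,e_i'\}$ for each $i\in[K]$, and on all other labels. Then $Y$ is a constant plus $\frac12\sum\pm\delta_i$, with independent uniform signs. Covering $[-m,0)$ by at most $2/\varepsilon$ half-open intervals of length $\varepsilon m$, we obtain
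\[\prob{-m\leq Y<0}\leq6\varepsilon+\frac2\varepsilon\sqrt{\frac2K}\leq9K^{-1/4}\,.\]
Now sum \eqref{lastlabel} over at most $m$ edges.
\end{proof}

\subsection{Light edges}
For a light edge $e$ of type $(a,b)$, let $\rho_e$ be the density at $0$ of $U_1+\cdots+U_a-U_{a+1}-\cdots-U_{a+b}$, where the $U_i$ are independent and uniform on $[0,1]$. Types $(2,1)$ and $(2,2)$ give $\rho_e=1/2$ and $\rho_e=2/3$ respectively. A sum of four such variables, with any signs, has density at most $2/3$, and convolution cannot increase the maximum of a density. So $\rho_e\leq2/3$ always, and
\[\lambda:=\frac1m\sum_{e\text{ light}}\rho_e\leq\frac23\,.\]

\begin{lem}\label{light}
For fixed $K$, the probability that no light edge clashes is $e^{-\lambda}+o(1)$ as $m\to\infty$, uniformly in $G$.
\end{lem}
\begin{proof}
Let $X$ count the light edges which clash. We show, for each fixed $k$, that
\begin{equation}\label{moments}
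\mathbb E\bigl[X(X-1)\cdots(X-k+1)\bigr]=\lambda^k+o(1)\,.
\end{equation}
Since $\lambda$ is bounded, the lemma then follows from the Bonferroni inequalities. Implied constants may depend on $K$ and $k$.

Call two light edges \textit{close} if their forms share a variable. The form of a light edge involves at most $2K$ variables, and a variable occurs in at most $2K$ such forms. So each light edge is close to $O(1)$ others. Also, distinct light edges have non-proportional forms. Indeed, one of the two sign classes of $\ell_{uv}$ consists of the $a\geq2$ other edges at $u$. These determine $u$, and then $uv$ is the only edge at $u$ not among them.

Consider an ordered $k$-tuple of distinct light edges, whose forms involve $N=O(1)$ variables and span a space of dimension $r$. At most $m^{N-r}$ points of $[m]^N$ make all the forms vanish, so all $k$ edges clash with probability $O(m^{-r})$. Suppose that closeness splits the tuple into $j<k$ connected classes. Different classes involve disjoint sets of variables, and some class contains two edges, so $r\geq j+1$. There are $O(m^j)$ such tuples. Together they contribute $O(1/m)$ to the left-hand side of \eqref{moments}.

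Now suppose that no two of $e_1,\ldots,e_k$ are close. For a light edge $e$ of type $(a,b)$, solving for one variable and comparing with a Riemann sum shows that $\ell_e=0$ has $(\rho_e+o(1))m^{a+b-1}$ solutions in $[m]^{a+b}$. So the $k$ equations have $\bigl(\prod_i\rho_{e_i}+o(1)\bigr)m^{N-k}$ common solutions in $[m]^N$. A non-zero combination of these forms involves at least three variables, so any equation $x_g=x_{g'}$ with $g\neq g'$ is independent of them. Thus only $O(m^{N-k-1})$ of the solutions repeat a label, and all $k$ edges clash with probability $\bigl(\prod_i\rho_{e_i}+o(1)\bigr)m^{-k}$. All but $O(m^{k-1})$ of the $k$-tuples of light edges are of this kind, and summing over them gives \eqref{moments}.
\end{proof}

\section{Main results}
Call $G$ \textit{exceptional} if it is a star or a disjoint union of copies of $K_{1,2}$.

\begin{thm}\label{main}
For a graph $G$ with $m\geq2$ edges, none of them isolated, the following are equivalent.
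\begin{enumerate}
\item[(i)] $G$ is not exceptional.
\item[(ii)] Whenever each edge $uv$ is given a list of $m$ real numbers and a real number $t_{uv}$, some feasible labelling has $S_u-S_v\neq t_{uv}$ for every edge $uv$.
\item[(iii)] Whenever each edge is given a list of $m$ real numbers and each vertex $v$ a real weight $w(v)$, some feasible labelling has $w(u)+S_u\neq w(v)+S_v$ for every edge $uv$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i). If some component of $G$ is not a star, let $G_0$ be that component. Otherwise $G$ consists of at least two stars, one of which has at least three edges; let $G_0$ be the union of that star and one other. Put $B=E(G_0)$. By Theorem~\ref{connected} or Lemma~\ref{stars}, $P_{G_0}$ is non-zero in $R_B$.

At most $m-3$ edges lie outside $B$. By Lemma~\ref{edges}(i) and \eqref{order}, the product of their forms is non-zero in $R_E$, and it involves no variable of $B$. Lemma~\ref{block} now gives $P_G\neq0$ in $R_E$, and (ii) follows from Lemma~\ref{lists}.

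Taking $t_{uv}=w(v)-w(u)$ shows that (ii) implies (iii).

Finally, suppose $G$ is exceptional. Give every edge the list $[m]$, and give weight $0$ to every vertex which is not a leaf. If $G$ is a star, give the leaves weight $\binom{m+1}2-1$. Then the ends of the edge labelled $1$ have equal weighted sums. If $G$ is a union of copies of $K_{1,2}$, give the leaves weight $1$. Then the ends of the edge adjacent to the one labelled $1$ have equal weighted sums. So (iii) fails.
\end{proof}

This contains the theorem of \cite{LZ} as the case of a connected graph with equal lists and zero weights. It also answers the question from \cite{Has}.

\begin{cor}\label{positive}
Let $G$ be any graph with $m$ edges, none of them isolated, and give each edge a list of $m$ positive real numbers. Then some feasible labelling gives different sums to every two adjacent vertices.
\end{cor}
\begin{proof}
If $G$ is not exceptional, apply Theorem~\ref{main}. If it is, choose a feasible labelling greedily. Every edge joins a leaf to a vertex of larger degree, and the latter has the larger sum because the labels are positive.
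\end{proof}

We turn to the quantitative statement. For $m\geq2$, let $p_m$ be the minimum, over graphs with $m$ edges and no isolated edge, of the probability that a uniformly random bijection $E(G)\to[m]$ is local antimagic.

\begin{thm}\label{probability}
We have $p_m\to e^{-2/3}=0.513\ldots$ as $m\to\infty$.
\end{thm}
\begin{proof}
Lemmas~\ref{heavy} and~\ref{light} give $\liminf p_m\geq e^{-2/3}-12K^{-1/4}$ for every $K$, and so $\liminf p_m\geq e^{-2/3}$. For the upper bound, take a disjoint union of copies of $K_4$ and one path with between $2$ and $7$ edges. Such a graph exists for every $m\geq2$. All but at most $7$ of its edges have type $(2,2)$, so $\lambda\to2/3$ and Lemma~\ref{light} gives $\limsup p_m\leq e^{-2/3}$.
\end{proof}

Every $p_m$ is positive, by Corollary~\ref{positive} or by \cite{Has}, so $\inf_m p_m>0$. Sampling and testing a labelling takes $O(m)$ time, and the expected number of samples is now bounded. This improves the $O(m^2)$ bound of \cite{Has} to the optimal order.

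\begin{cor}
For a graph with $m$ edges, none of them isolated, repeated random sampling finds a local antimagic labelling in expected time $O(m)$.
\end{cor}

\section{Extensions and open problems}
\subsection{Random labellings from lists}\label{sec:counter}
Haslegrave \cite[Conjecture 1]{Has} proposed that, for lists of $m$ positive integers, each edge clashes with probability less than $1/m$ in a uniformly random feasible labelling. This would have implied the integer case of Corollary~\ref{positive}. However, the probability need not even tend to $0$.

Take any graph with no isolated edge which has an edge $uv$ of type $(2,1)$. Let $g_1,g_2$ be the other edges at $u$, and let $g_3$ be the other edge at $v$. Give $g_i$ the list $[m-1]\cup\{\alpha_i\}$, where $(\alpha_1,\alpha_2,\alpha_3)=(m+1,m+2,2m+3)$, and give all other edges the list $[m]$. The number of feasible labellings using exactly a specified $j$ of the $\alpha_i$ is at most $m!/j!$, with equality when $j=3$. So all three are used with probability at least
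\[\frac{1/6}{1+3+3/2+1/6}=\frac1{34}\,,\]
and then $uv$ clashes. This disproves the conjecture for every $m\geq34$.

Our proof of Corollary~\ref{positive} supplies no efficient algorithm, and it would be interesting to find one.

\subsection{Distinguishing all pairs of vertices}
The lemmas of Section~\ref{sec:algebra} apply equally to non-adjacent pairs. For sufficiently dense graphs they remove all $\lfloor4n/3\rfloor$ spare labels from the theorem of \cite{BBJLR}.

\begin{thm}\label{dense}
Let $G$ have $n$ vertices, $m$ edges and minimum degree $\delta\geq\sqrt n+2$. For any lists of $m$ real numbers and any real vertex weights, some feasible labelling makes all $n$ weighted sums distinct.
\end{thm}
\begin{proof}
For distinct vertices $u,v$, the form $S_u-S_v$ has at least $\delta-1$ coefficients equal to each of $1$ and $-1$. At least $(n-2)(\delta-2)/2$ edges miss both vertices, and these have coefficient $0$. Since $(\delta-1)(\delta-2)\geq n+1$,
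\[D(S_u-S_v)\geq(\delta-1)^2+(n-2)(\delta-1)(\delta-2)\geq n(n-1)-1\,.\]
Lemma~\ref{lefschetz} gives $h(S_u-S_v)\geq\binom n2$. By \eqref{order} the product of all $\binom n2$ forms is non-zero in $R_E$, and Lemma~\ref{lists} completes the proof.
\end{proof}

The bound in Lemma~\ref{lefschetz} is only linear in $m$ for vertices of bounded degree, so this argument does not reach sparse graphs. In particular, it does not settle Haslegrave's conjecture \cite[Conjecture 2]{Has} on distinguishing all pairs at distance at most $2$. The theorem of Deng and Yu \cite{DY} for the common list $[m]$ nevertheless suggests the following.

\begin{con}
There is an absolute constant $C$ such that the conclusion of Theorem~\ref{dense} holds for every graph of minimum degree at least $C$.
\end{con}

\end{document}
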